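# A short proof that $h^1\ne h_1$ for Anderson t-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grishkov and Logachev found, for $q=2$, a pure Anderson t-motive $M$ of dimension 2 and rank 4 with $h^1(M)=0$ and $h_1(M)=1$. We give a short proof of both equalities for the same t-motive. The proof works for every $q$. It replaces the analysis of formal solutions of an affine equation by one bound for convergent solutions, which comes from an invariant cone.

## 0. Statement of the problem

Let $\mathbb C_\infty$ be the completed algebraic closure of $\mathbb F_q((1/\theta))$, with an absolute value such that $|\theta|>1$. An Anderson t-motive $M$ of rank $r$ over $\mathbb C_\infty$ has a homology module $H_1(M)$ and a cohomology module $H^1(M)$. They are free over $\mathbb F_q[T]$, of ranks $h_1(M),\,h^1(M)\le r$. For an abelian variety the two corresponding ranks agree. For t-motives they agree when one of them is maximal:

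**Theorem 0.1** (Anderson, [AN]; [G], 5.9.14). *If one of $h_1(M)$, $h^1(M)$ equals $r$, then so does the other.*

**Question 0.2.** Do the two ranks agree for every $M$?

The main result of [GL21] is that they do not. For a $2\times2$ matrix $A$ over $\mathbb C_\infty$, let $M(A)$ be the t-motive defined by (1.2.1) below. It is pure, of dimension 2 and rank 4, and its nilpotent operator $N$ is 0.

**Theorem 0.3** ([GL21], Theorems 4.1, 4.7). *Let $q=2$ and $A=\begin{pmatrix}\theta&\theta^6\\ \theta^{-2}&0\end{pmatrix}$. Then $h^1(M(A))=0$, while $h_1(M(A))=h^1(M(A^t))=1$.*

We prove the following more general statement.

**Theorem 0.4.** *Let $q$ be arbitrary, let $\alpha,\beta\in\{0,1\}$, and let $\lambda\in\mathbb C_\infty$ satisfy*
$$|\lambda|^{q-1}\ge|\theta|^{q+\alpha+\beta}.\tag{0.4.1}$$
*Put*
$$A_{\alpha\beta}=\begin{pmatrix}\alpha\theta&\lambda^q\\ \theta/\lambda&\beta\theta\end{pmatrix}.$$
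*Then $h_1(M(A_{\alpha\beta}))=\alpha$ and $h^1(M(A_{\alpha\beta}))=\beta$.*

The choice $\alpha=1$, $\beta=0$, $\lambda=\theta^3$ satisfies (0.4.1) for every $q$. For $q=2$ it gives exactly the matrix of Theorem 0.3.

**Remark 0.5.** The proof in [GL21] eliminates three of four unknowns and obtains a recurrence of degree $q^4$, called an affine equation. It then follows formal solutions by means of Newton polygons, separately for $A$ and $A^t$. It must also handle a cancellation of leading terms and exclude convergent combinations of divergent solutions. None of these steps occurs below.

The method of [GL21] is applied in [EGL] to some further matrices with a zero diagonal entry, and to all antidiagonal matrices. In particular, the case $\alpha=\beta=0$ of Theorem 0.4 is known ([EGL], Theorem 5.1). It is of the same kind as the first non-uniformizable example ([AN], 2.2; [G], 5.9.9). The question of Goss answered in [GL21], Section 5, is a separate matter and is not treated here.

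**Remark 0.6.** The family $A_{\alpha\beta}$ is modelled on the matrix of [GL21]. Lemma 1.4 is also from that paper (1.9, 1.10.2), and we verify it directly. The description of $H_1$ by $T$-division sequences tending to 0 goes back to Anderson. The box and cone in Lemma 2.3 are an adaptation of the standard filtration for Hénon maps; see [DN] and, over non-archimedean fields, [ADP], Proposition 7. No result of these papers is assumed in the proof.

**Structure of the paper.** Section 1 fixes notation and writes both modules as solution sets of one type of equation. Section 2 bounds the solutions. Section 3 deduces the theorems. The Appendix applies the same bound to the pairing between $H_1$ and $H^1$.

## 1. Definitions

**1.1.** Let $\mathbb C_\infty\{T\}$ be the ring of series $z=\sum_{i\ge0}z_iT^i$ over $\mathbb C_\infty$ with $z_i\to0$. We put
$$z^{(k)}=\sum z_i^{q^k}T^i,\qquad \tau(z)=z^{(1)},\qquad \|z\|=\max_i|z_i|.$$
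The norm is multiplicative and ultrametric, the ring is complete, and $\|z^{(1)}\|=\|z\|^q$. A series with $\|z\|\le1$ has a reduction $\bar z\in\overline{\mathbb F}_q[T]$, which is non-zero exactly when $\|z\|=1$. The norm of a vector is the largest norm of its entries.

**1.2.** In the ring $\mathbb C_\infty[T,\tau]$ the variable $T$ is central and $\tau c=c^q\tau$ for $c\in\mathbb C_\infty$. The t-motive $M=M(A)$ is the left module over this ring which is free over the subring $\mathbb C_\infty\{\tau\}$ on $e_*=(e_1,e_2)^t$, with
$$Te_*=\theta e_*+A\tau e_*+\tau^2e_*.\tag{1.2.1}$$
The entries of $e_*$ and $\tau e_*$ form a basis of $M$ over $\mathbb C_\infty[T]$. As in [GL21], Definition 1.5.1,
$$H_1(M)=\operatorname{Hom}_{\mathbb C_\infty[T,\tau]}(M,\mathbb C_\infty\{T\}),\qquad H^1(M)=\bigl(M\otimes_{\mathbb C_\infty[T]}\mathbb C_\infty\{T\}\bigr)^\tau,$$
where $\tau$ acts on both factors of the tensor product.

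**1.3.** A homomorphism is determined by the image $x$ of $e_*$. So $H_1(M(A))$ is the $\mathbb F_q[T]$-module of columns $x\in\mathbb C_\infty\{T\}^2$ satisfying
$$(T-\theta)x=Ax^{(1)}+x^{(2)}.\tag{1.3.1}$$

**Lemma 1.4.** *$H^1(M(A))\cong H_1(M(A^t))$ as $\mathbb F_q[T]$-modules.*

**Proof.** Write an element of the tensor product as $\tilde y\,e_*+y\,\tau e_*$, with rows $\tilde y,y\in\mathbb C_\infty\{T\}^2$. By (1.2.1), it is $\tau$-invariant if and only if $\tilde y=(T-\theta)y^{(1)}$ and $y=\tilde y^{(1)}-y^{(1)}A$. Thus $H^1(M(A))$ is the module of solutions of
$$y+y^{(1)}A+(\theta^q-T)y^{(2)}=0.\tag{1.4.1}$$
Choose $\eta$ with $\eta^{q-1}=\theta$, and put $\omega=\eta\prod_{i\ge0}(1-T/\theta^{q^i})^{-1}$. Up to a constant, this is the function of Anderson and Thakur [AT]. It is a unit of $\mathbb C_\infty\{T\}$, and $\omega^{(1)}=(\theta-T)\omega$. For $x=\omega y^t$ we therefore have
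$$(T-\theta)x-A^tx^{(1)}-x^{(2)}=(T-\theta)\,\omega\,\bigl(y+y^{(1)}A+(\theta^q-T)y^{(2)}\bigr)^t.$$
Hence $y\mapsto\omega y^t$ is the required isomorphism. $\square$

**1.5.** Interchanging the two coordinates turns $A_{\alpha\beta}^t$ into $A_{\beta\alpha}$. So $h^1(M(A_{\alpha\beta}))=h_1(M(A_{\beta\alpha}))$. Since (0.4.1) is symmetric in $\alpha,\beta$, it remains only to prove that $h_1(M(A_{\alpha\beta}))=\alpha$.

## 2. An invariant cone

**2.1.** Let $A=A_{\alpha\beta}$. Write $x=(u,\ v/\lambda)^t$ and put
$$w=v+u^{(1)}.$$
Then (1.3.1) becomes
$$Tu=\theta u+\alpha\theta u^{(1)}+w^{(1)},\tag{2.1.1}$$
$$Tv=\theta w+g(v),\qquad\text{where } g(z)=\beta\theta\lambda^{1-q}z^{(1)}+\lambda^{1-q^2}z^{(2)}.\tag{2.1.2}$$
From now on, a *solution* is a pair $(u,v)\in\mathbb C_\infty\{T\}^2$ satisfying these two equations.

**2.2.** Define real numbers $R,\rho>1$ by
$$R^{q-1}=|\theta|^{1+\alpha},\qquad \rho=|\theta|R.$$
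Thus $\rho\le R^q$, with equality if $\alpha=0$. Condition (0.4.1) says that $|\lambda|^{q-1}\ge|\theta|^\beta\rho^{q-1}$. So the two coefficients of $g$ have absolute values at most $\rho^{1-q}$ and $\rho^{1-q^2}$. For any series $z$, and in particular for any constant, this gives
$$\|g(z)\|\le\rho\max\bigl((\|z\|/\rho)^q,\ (\|z\|/\rho)^{q^2}\bigr).\tag{2.2.1}$$
Consequently,
$$\|g(z)\|<\|z\|\quad\text{if } 0<\|z\|<\rho.\tag{2.2.2}$$

**Lemma 2.3.** *Every solution satisfies $\|v\|<\rho$ and $\|w\|<R$.*

**Proof.** Put $u_{-1}=v_{-1}=w_{-1}=0$. We have $w_i=v_i+u_i^q$, and comparison of the coefficients of $T^i$ gives
$$u_{i-1}=\theta u_i+\alpha\theta u_i^q+w_i^q,\qquad v_{i-1}=\theta w_i+g(v_i)\qquad(i\ge0).$$
We say that an index $i\ge-1$ is

- *in the box* if $|w_i|<R$ and $|v_i|<\rho$;
- *in the cone* if $|w_i|\ge R$ and $|v_i|<|\theta w_i|$.

(a) Let $i\ge0$ be in the box. Then $|v_{i-1}|<\rho=|\theta|R$ by (2.2.2). So $i-1$ is in the box or in the cone, according as $|w_{i-1}|<R$ or $|w_{i-1}|\ge R$.

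(b) Let $i\ge0$ be in the cone, and put $s=|w_i|$. Since $s\ge R$, we have $|\theta|^{1+\alpha}s\le s^q$. Now
$$|u_i|^q=|w_i-v_i|<|\theta|s\le s^q,$$
so $|u_i|<s$. It follows that both $|\theta u_i|$ and $|\alpha\theta u_i^q|$ are less than $|\theta|^{1+\alpha}s\le s^q$. Therefore
$$|u_{i-1}|=s^q.$$
On the other hand, $|v_i|<|\theta w_i|=\rho\,s/R$, so (2.2.1) and $\rho<R^{q^2}$ give
$$|v_{i-1}|\le\rho\,(s/R)^{q^2}<s^{q^2}.$$
Hence $|w_{i-1}|=|v_{i-1}+u_{i-1}^q|=s^{q^2}$, and $i-1$ is in the cone.

All large indices are in the box, because $v_i,w_i\to0$. By (a), (b) and descending induction, every index is in the box or in the cone. If some index were in the cone, then by (b) the index $-1$ would be there too. This is impossible, as $w_{-1}=0$. So all indices are in the box. The norms are maxima over the coefficients, and the lemma follows. $\square$

**Corollary 2.4.** *Every non-zero solution satisfies*
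$$0<\|u\|^q=\|v\|<\rho,\qquad \|w^{(1)}\|<|\theta|^\alpha\|u\|^q.$$

**Proof.** If $v=0$, then $w=0$ by (2.1.2), and hence $u=0$. So $0<\|v\|<\rho$. By (2.2.2),
$$|\theta|\,\|w\|=\|Tv-g(v)\|=\|v\|.$$
In particular $0<\|w\|<\|v\|$, so $\|u\|^q=\|w-v\|=\|v\|$. Finally,
$$\|w\|^q<R^{q-1}\|w\|=|\theta|^\alpha\|v\|.\qquad\square$$

## 3. Counterexample to $h^1(M)=h_1(M)$

**Proposition 3.1.** *If $\alpha=0$, the only solution is zero.*

**Proof.** Equation (2.1.1) reads $(T-\theta)u=w^{(1)}$. For a non-zero solution, Corollary 2.4 gives $|\theta|\,\|u\|<\|u\|^q$, that is, $\|u\|>R$. It also gives $\|u\|^q<\rho=R^q$, a contradiction. $\square$

**Proposition 3.2.** *If $\alpha=1$, the solutions form a free $\mathbb F_q[T]$-module of rank 1.*

**Proof.** Fix $\zeta\in\overline{\mathbb F}_q$ with $\zeta^{q-1}=-1$. For a non-zero solution, (2.1.1) and Corollary 2.4 give
$$\bigl\|(1-T/\theta)u+u^{(1)}\bigr\|=\|\theta^{-1}w^{(1)}\|<\|u^{(1)}\|.$$
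The two summands on the left must then have equal norms. So $\|u\|=\|u\|^q$, that is, $\|u\|=1$. Reducing, we get $\bar u+\bar u^{(1)}=0$, which means $\bar u\in\zeta\,\mathbb F_q[T]$. Thus $(u,v)\mapsto\bar u/\zeta$ is an injective $\mathbb F_q[T]$-linear map from the module of solutions to $\mathbb F_q[T]$. Its image is an ideal, so it suffices to find one non-zero solution.

Dividing (2.1.1) and (2.1.2) by $\theta$, we see that the solutions are the fixed points of the continuous additive map
$$F(u,v)=\Bigl(-u^{(1)}+\frac{Tu-v^{(1)}-u^{(2)}}{\theta},\ \ -u^{(1)}+\frac{Tv-g(v)}{\theta}\Bigr)$$
of $\mathbb C_\infty\{T\}^2$ to itself. This formula and (2.2.2) show that
$$\|F(P)\|\le|\theta|^{-1}\|P\|\quad\text{whenever }\|P\|\le|\theta|^{-1}.$$
Take $P_0=(\zeta,\zeta)$. Since $-\zeta^q=\zeta$, we have $\|F(P_0)-P_0\|\le|\theta|^{-1}$. By additivity,
$$\|F^{k+1}(P_0)-F^k(P_0)\|\le|\theta|^{-k-1}\qquad(k\ge0).$$
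So $F^k(P_0)$ converges to a fixed point. Its distance from $P_0$ is less than $1=\|P_0\|$, so it is non-zero. $\square$

**3.3. End of the proof.** Propositions 3.1 and 3.2 say that $h_1(M(A_{\alpha\beta}))=\alpha$. By 1.5, this proves Theorem 0.4. Theorem 0.3 is the case $q=2$, $\lambda=\theta^3$, $\alpha=1$, $\beta=0$, where the equality $h^1(M(A^t))=h_1(M(A))$ is Lemma 1.4 for $A^t$. $\square$

## 4. Appendix

An element of $H_1(M)$ extends to a $\mathbb C_\infty\{T\}$-linear map $M\otimes\mathbb C_\infty\{T\}\to\mathbb C_\infty\{T\}$ commuting with $\tau$. Evaluation therefore defines a pairing
$$\pi:H_1(M)\otimes_{\mathbb F_q[T]}H^1(M)\to\mathbb C_\infty\{T\}^\tau=\mathbb F_q[T].$$
Question 0.3(c) of [GL21] asks, among other things, whether $\pi$ can vanish when both modules are non-zero. This happens already in rank 4.

**Proposition 4.1.** *Let $|\lambda|^{q-1}\ge|\theta|^{q+2}$ and $M=M(A_{11})$. Then $h_1(M)=h^1(M)=1$ and $\pi=0$.*

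**Proof.** The ranks are given by Theorem 0.4. In the notation of 1.3 and Lemma 1.4, the value of the pairing is $(T-\theta)y^{(1)}x+yx^{(1)}$. A non-zero solution has $\|u\|=\|v\|=1$, by Corollary 2.4 and the proof of Proposition 3.2. Hence $\|x\|\le1$. By Lemma 1.4 and 1.5, the same bound holds for $\omega y^t$, so $\|y\|\le|\eta|^{-1}$. The value of the pairing therefore has norm at most
$$\max\bigl(|\theta|\,|\eta|^{-q},\ |\eta|^{-1}\bigr)=|\eta|^{-1}<1.$$
Since it lies in $\mathbb F_q[T]$, it is zero. $\square$
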